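# Stochastic Navier–Stokes equations on $\mathbb R^d$ with rough multiplicative noise: exponential mixing, Gaussian tails, and stationary solutions without damping

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study
$$du+[Au+B(u,u)]\,dt=f\,dt+G(u)\,dW\qquad\text{on }\mathbb R^d,\quad d=2,3. \tag{1}$$
Here $A=\gamma-\Delta$ with $\gamma\ge0$, $B(u,v)=\mathsf P(u\cdot\nabla v)$ is read in divergence form, $\mathsf P$ is the Leray projector, and $W$ is a cylindrical Wiener process on a separable Hilbert space $Y$.

We write $H^{a,p}$ for the solenoidal Bessel potential spaces, $H^a=H^{a,2}$, $H=H^0$, and $\|\cdot\|$ for the $L^2$ norm. Put $L=A$ if $\gamma>0$ and $L=1-\Delta$ if $\gamma=0$, and let $\|v\|_a=\|L^{a/2}v\|$. The space of radonifying operators $Y\to E$ is $\mathcal R(Y;E)$. The Hilbert–Schmidt norm of $\mathcal R(Y;H^{-g})$ is $\|\cdot\|_{HS}$.

### Known results

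Brzeźniak and Ferrario [1] assume $\gamma>0$, $f\in H^{-1}$ and, for some $g\in(0,1)$:

- **(G1)** $G$ is a bounded map from $H$ to $\mathcal R(Y;H^{-g})$;
- **(G2)** $G$ is a bounded map from $H$ to $\mathcal R(Y;H^{-g,4})$;
- **(G3)** $v\mapsto G(v)^*\phi$ is continuous for the weak or the $L^2_{loc}$ topology;
- **(G4)** $G$ is Lipschitz from $H^{-g}$ to $\mathcal R(Y;H^{-g})$.

They obtain an invariant measure for $d=2$ and a stationary martingale solution for $d=3$. They obtain no moment bounds and no uniqueness of the invariant measure. Earlier existence results in unbounded planar domains are in [2, 3].

For the damped equation on $\mathbb R^2$, Nersesyan and Zhao [4] proved uniqueness and *polynomial* mixing. Their noise is additive and $H^1$-valued, and both noise and force satisfy weighted decay conditions. Zhao [5] proved polynomial mixing in an infinite pipe. Exponential mixing is known for bounded noise in Poincaré domains [6], and for white-in-time noise in bounded domains or on the torus, see [7, 8]. To my knowledge, no exponential rate is known for the white-forced system on $\mathbb R^2$ with general parameters, and the existence results for stationary solutions of (1) on $\mathbb R^3$ require damping.

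### New results

Let $V$ be the solenoidal space with norm $\|v\|_V^2=\|\nabla v\|^2+\gamma\|v\|^2$, and let $\mathcal H=H+V$. If $\gamma>0$, then $V=H^1$ and $\mathcal H=H$. If $\gamma=0$ and $d=3$, then $V=\dot H^1\subset L^6$. The map $G$ is always Borel on $\mathcal H$. We use the following hypotheses.

- **(B)** For some $g\in(0,1)$ and $p\in(d,4]$, the set $G(\mathcal H)$ is bounded in $\mathcal R(Y;H^{-g})$ and in $\mathcal R(Y;H^{-g,p})$.
- **(C)** If $v_j\to v$ in $L^2_{loc}$ and $(v_j)$ is bounded in $\mathcal H$, then $G(v_j)^*\phi\to G(v)^*\phi$ in $Y$ for every $\phi\in C_c^\infty$.
- **(L)** $\|G(u)-G(v)\|_{HS}\le\|\mathsf K(u-v)\|$ for a bounded operator $\mathsf K$ from $H$ to a Hilbert space.

These follow from (G1)–(G2), (G3) and (G4), respectively. By Sobolev embedding, (G1) alone implies (B), with a larger $g$, if $d=2$, or if $d=3$ and $g<1/2$.

A *stationary martingale solution* is an adapted process on some stochastic basis that satisfies the time-integrated form of (1) in distributions, has paths in $C(\mathbb R_+;H^{-3}_{loc})\cap L^2_{loc}(\mathbb R_+;\mathcal H)$, and has a shift-invariant law.

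**Theorem 1.** *Let $d=3$ and $\gamma\ge0$, or $d=2$ and $\gamma>0$. Assume $f\in V'$, (B) and (C). Then (1) has a stationary martingale solution with $\mathbb E\|u_t\|_{\mathcal H}^2<\infty$. If $\gamma>0$, its paths are weakly continuous in $H$ and belong to $L^2_{loc}(\mathbb R_+;L^p)$, and $\mathbb E\,e^{\eta\|u_t\|^2}<\infty$ for some $\eta>0$.*

For mixing, fix finite-dimensional spaces $E_1\subset E_2\subset\cdots$ with dense union in $H^{-g}$. Let $\Pi_n$ be the $H^{-g}$-orthogonal projection onto $E_n$. We use two more hypotheses.

- **(T)** The restriction of $\mathsf K$ to $H^1$ is compact, and $\sup_u\|(I-\Pi_n)G(u)\|_{HS}\le\omega_n$ with $\omega_n\to0$.
- **(N$_N$)** There is a bounded Borel map $\Gamma:H\to\mathcal L(E_N;Y)$ with $G(u)\Gamma(u)e=e$ for all $u\in H$ and $e\in E_N$.

**Theorem 2.** *Let $d=2$, $\gamma>0$ and $f\in H^{-1}$. Assume (G1), (C) and (L).*

*(a) Equation (1) defines a Markov process with continuous paths in $H$ and transition function $P_t$. It has an invariant measure. Every invariant measure $\mu$ satisfies $\int e^{\eta\|x\|^2}d\mu<\infty$ for some $\eta>0$.*

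*(b) Assume also (T). There is an integer $N$, depending only on $\gamma,g,f,\mathsf K,(E_n),(\omega_n)$ and the bound in (G1), with the following property. If (N$_N$) holds, then $\mu$ is unique, and there are $C,c>0$ such that*
$$\Big|P_t\phi(x)-\int\phi\,d\mu\Big|\le C(1+\|x\|)\,e^{-ct}\,\big(\|\phi\|_\infty+\operatorname{Lip}\phi\big)$$
*for all $x\in H$, $t\ge0$ and bounded Lipschitz $\phi:H\to\mathbb R$.*

Compared with [1], we remove the damping and (G4) in dimension three, and (G2) in dimension two. In the damped case we also obtain Gaussian tails.

Compared with [4], the rate is exponential, the noise may be rough and multiplicative, and no weights are needed. The setting of [4] is a special case. Their weighted bound on the noise supplies a sequence $\omega_n$, because their weighted $L^2$ space embeds compactly in $H^{-g}$.

Theorem 2(b) applies to every additive noise $G_0\in\mathcal R(Y;H^{-g})$ with dense range. One may add an independent term $A^{g'/2}\mathsf P[b\,\sigma(u)]\,d\beta_t$, where $g'<g$, $b\in L^2\cap L^\infty$ tends to zero at infinity, and $\sigma$ is bounded and Lipschitz.

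Without damping one cannot expect finite mean energy. Let $d=3$, $\gamma=0$ and $f=\mathsf Pf_0$, with $f_0\in C_c^\infty$ and $\int f_0\ne0$. Take a solenoidal $\phi\in C_c^\infty$ with $\phi(0)=\int f_0$. If a stationary solution had $\mathbb E\|u_t\|^2<\infty$, testing with $\phi(\cdot/R)$ would give $\langle f_0,\phi(\cdot/R)\rangle=O(R^{-1/2})$, which is false. The undamped planar problem is not treated here.

### Method and credit

The first ingredient is a decomposition $u=z+w$, where $z$ is small *almost surely and for all time* and $w$ satisfies an energy inequality. It builds on Calderón's splitting [9]. Treating low frequencies by Itô's formula follows Hairer and Zhao [8].

Exponential moments come from the Boué–Dupuis principle [10], which was applied to SPDE moment bounds in [11].

The second ingredient is Proposition 6, an exponential moment bound for the separation rate of two solutions, with constants independent of the time horizon. Controlling this rate by the distance to a compact set also appears in [5]. Estimating differences in $H^{-g}$ comes from [1]. The final coupling argument follows [7, 12].

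We use Burkholder's inequality in $L^p$ for $p\ge2$, Girsanov's theorem, and the martingale representation theorems. We also use the following standard fact [13, 14]. A solution of the linear heat equation with datum in $H^a$, force in $L^2_{loc}H^{a-1}$ and noise coefficient in $L^2_{loc}\mathcal R(Y;H^a)$ belongs to $CH^a\cap L^2_{loc}H^{a+1}$ and satisfies Itô's formula for $\|\cdot\|_a^2$.

## 2. The decomposition

Assume (B) and $f\in V'$. Set
$$s=\tfrac14\min(g,\,1-g,\,1-d/p),\qquad X=H^s\cap H^{s,p}.$$
Then $H^1\subset X$. Let $\Theta=0$ if $\gamma>0$ and $\Theta=L^{-1}$ if $\gamma=0$. Let $S_m$ be convolution with a standard mollifier supported in the ball of radius $1/m$, let $S_\infty=I$, and put $B_m(u,v)=B(S_mu,v)$. Write $O_\rho$ for the exterior of the ball of radius $\rho$.

Fix $\varepsilon>0$ so small that $\|z\|_X\le\varepsilon$ implies
$$\big\||z||a|\big\|\le\tfrac14\|a\|_V\quad\text{for all vector fields }a\in W^{1,2}. \tag{2}$$
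This is possible by the Hölder and Sobolev inequalities. For $d=3$ use $\|z\|_{L^3}\|a\|_{L^6}$, which needs no damping.

A progressively measurable process $G_t$ with values in $G(\mathcal H)$ is called *admissible*. Constants below do not depend on $(G_t)$, on $m$, or on the stochastic basis.

**Lemma 3.** *Let $(G_t)$ be admissible and $m\le\infty$. There are an adapted process $z\in C(\mathbb R_+;X)$ and a progressively measurable process $k$ such that*
$$dz+[Az+B_m(z,z)]\,dt=(f-k)\,dt+(I-\Theta)G_t\,dW,\qquad z_0=0, \tag{3}$$
*with $\sup_t\|z_t\|_X\le\varepsilon$ almost surely and $\sup_t\mathbb E\|k_t\|_{V'}^2\le C$.*

*If $\gamma>0$, then $\sup_t\mathbb E\|k_t\|^2\le C$. If in addition (T) holds, then $\sup_t\mathbb E\|1_{O_\rho}k_t\|^2\to0$ as $\rho\to\infty$, uniformly in $(G_t)$.*

*Proof. Step 1: the linear equation.* Take a smooth function $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi_0=1-\varphi$ and $\varphi_j(t)=\varphi(2^{j-1}t)-\varphi(2^jt)$ for $j\ge1$. Define
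$$Z_j(t)=\int_0^t\varphi_j(t-\tau)e^{-(t-\tau)L}G_\tau\,dW_\tau .$$
The kernel vanishes near $\tau=t$. Integration by parts therefore shows that $Z_j$ and $LZ_j$ have $C^1$ paths in $X$.

For $i=0,1$ and $a=2,p$, the norm of $L^ie^{-tL}:H^{-g,a}\to H^{s,a}$ is at most $Ce^{-ct}t^{-i-(g+s)/2}$. Let $\kappa=(1-g-s)/2>0$. Burkholder's inequality gives, for every $l<\infty$ and uniformly in $t$,
$$\|Z_j\|_{L^l(\Omega;X)}\le C_l2^{-j\kappa},\qquad \|Z_j'\|_{L^l(\Omega;X)}+\|LZ_j\|_{L^l(\Omega;X)}\le C_l2^{j(1-\kappa)}. \tag{4}$$

Let $c_j=c_02^{-j\kappa/2}$, with $c_0>0$ small, and set
$$\vartheta_j=\min\big(1,\,c_j/\|Z_j\|_X\big),\qquad \zeta=\sum_j\vartheta_jZ_j,\qquad k_j=(\partial_t+L)\big[(1-\vartheta_j)Z_j\big].$$
The series for $\zeta$ converges uniformly in $X$, and $\sup_t\|\zeta_t\|_X\le Cc_0$. Each $\vartheta_j$ is locally Lipschitz in time, and pointwise in space
$$|k_j|\le1_{\{\|Z_j\|_X>c_j\}}\Big(|Z_j'+LZ_j|+c_j^{-1}\|Z_j'\|_X\,|Z_j|\Big). \tag{5}$$
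By (4), the event in (5) has probability at most $C_l2^{-jl\kappa/2}$ for every $l$. Hölder's inequality then gives $\|k_j(t)\|_{L^4(\Omega;H)}\le C2^{-j}$. Put $k^0=\sum_jk_j$. Since $\sum_j Z_j$ is the full stochastic convolution,
$$d\zeta+L\zeta\,dt=G_t\,dW-k^0\,dt,\qquad \sup_t\mathbb E\|k^0_t\|^2\le C.$$

*Step 2: the nonlinear equation.* If $\gamma>0$, write $f=f_1+f_2$ with $f_1\in H$ and $\|f_2\|_{-1}\le c_0$, and put $\bar\zeta=\zeta+A^{-1}(I-e^{-tA})f_2$. If $\gamma=0$, put $\bar\zeta=(I-\Theta)\zeta$. In both cases $\sup_t\|\bar\zeta_t\|_X\le Cc_0$.

A product of two elements of $X$ lies in $L^{p/2}\cap L^{2p/(p+2)}$. Hence
$$\|e^{-tL}B_m(a,b)\|_X\le Ce^{-ct}t^{-(1+s+d/p)/2}\|a\|_X\|b\|_X .$$
This kernel is integrable on $\mathbb R_+$. For small $c_0$, Picard iteration in $C_b(\mathbb R_+;X)$ gives an adapted solution of
$$z=\bar\zeta+y,\qquad y_t=-\int_0^te^{-(t-\tau)L}B_m(z_\tau,z_\tau)\,d\tau, \tag{6}$$
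with $\sup\|z\|_X\le2\sup\|\bar\zeta\|_X\le\varepsilon$.

If $\gamma>0$, then (3) holds with $k=k^0+f_1$. If $\gamma=0$, it holds with
$$k=f+(I-\Theta)(k^0+\zeta)+y.$$
In this case $I-\Theta$ has symbol $|\xi|^2/(1+|\xi|^2)$, so it maps $H$ into $V'=\dot H^{-1}$. Moreover
$$\|e^{-tL}B_m(z,z)\|_{V'}\le\|e^{-tL}(S_mz\otimes z)\|\le Ce^{-t}t^{-d/(2p)},$$
so $\|y_t\|_{V'}\le C$. This proves the moment bounds.

*Step 3: spatial tails.* Under (T), for every $t>0$ and every $n$,
$$\sup_u\|1_{O_\rho}e^{-tL}G(u)\|_{\mathcal R(Y;L^2)}\le C\|1_{O_\rho}e^{-tL}\Pi_n\|_{H^{-g}\to L^2}+C_t\,\omega_n .$$
Since $\Pi_n$ has finite rank, the left side tends to zero as $\rho\to\infty$. By the Itô isometry and dominated convergence, $1_{O_\rho}Z_j$ and $1_{O_\rho}(Z_j'+LZ_j)$ tend to zero in $L^2(\Omega;L^2)$, uniformly in time and in $(G_t)$. By (4), (5) and the fourth moment bound, so does $1_{O_\rho}k_j$. We sum over $j$ using the bound $C2^{-j}$. ∎

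For $m<\infty$, a *forced solution* is an adapted process with continuous paths in $H$ such that
$$du+[Au+B_m(u,u)]\,dt=(f+F_t)\,dt+G_t\,dW,\qquad u_0=x\in H. \tag{7}$$
Here $(G_t)$ is admissible and $F$ is progressively measurable with paths in $L^2_{loc}H^{-g}$. The process $w=u-z$ solves
$$dw+[Aw+B_m(u,w)+B_m(w,z)]\,dt=(k+F)\,dt+\Theta G_t\,dW,\qquad w_0=x. \tag{8}$$
Since $B_m:H\times H\to H^{-1}$ is bounded, $w\in CH\cap L^2_{loc}H^1$. We have $\langle B_m(u,w),w\rangle=0$, and $|\langle B_m(w,z),w\rangle|\le\frac14\|w\|_V^2$ by (2). Therefore
$$d\|w\|^2+\|w\|_V^2\,dt\le\big(2\|k+F\|_{V'}^2+\|\Theta G_t\|_{\mathcal R(Y;H)}^2\big)dt+2\langle w,\Theta G_t\,dW\rangle. \tag{9}$$
For $\gamma>0$ this is a pathwise inequality.

Given $(G_t)$ and a bounded $F$, a pathwise contraction argument solves (8), with $u=z+w$, locally in $H$. Inequality (9) excludes blow-up. We can therefore solve (7) with the delayed coefficients
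$$G_t=G(u_{t-1/m}),\qquad F_t=\mathsf F_t(u_{t-1/m}),\qquad u_t=x\ \text{ for }t\le0,$$
step by step on intervals of length $1/m$. Here $\mathsf F$ is any bounded progressively measurable $H^{-g}$-valued feedback. We call this solution $u^m$.

**Lemma 4.** *Let the filtration be the augmented filtration of $W$, and let $\Psi\ge0$ be $\mathcal F_T$-measurable. Suppose that*
$$\mathbb E_{\mathbb Q}\Psi\le a+C_*\,\mathbb E_{\mathbb Q}\int_0^T|h|_Y^2\,dt$$
*whenever $\mathbb Q\sim\mathbb P$ and $W-\int_0^{\cdot\wedge T}h\,dt$ is a $\mathbb Q$-Wiener process. Then $\mathbb Ee^{\eta\Psi}\le e^{\eta a}$ for $0<\eta\le1/(2C_*)$.*

*Proof.* Put $\Psi_l=\Psi\wedge l$ and $d\mathbb Q=e^{\eta\Psi_l}d\mathbb P/\mathbb Ee^{\eta\Psi_l}$. The density martingale is bounded above and away from zero. By martingale representation it is the stochastic exponential of $\int h\,dW$ for a square integrable $h$. Girsanov's theorem gives
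$$\eta\,\mathbb E_{\mathbb Q}\Psi_l-\log\mathbb Ee^{\eta\Psi_l}=\mathbb E_{\mathbb Q}\log\frac{d\mathbb Q}{d\mathbb P}=\frac12\mathbb E_{\mathbb Q}\int_0^T|h|_Y^2\,dt .$$
Thus $\log\mathbb Ee^{\eta\Psi_l}\le\eta a$. Let $l\to\infty$. ∎

Let $\gamma>0$. Call a forced solution *tame* if the filtration is that of $W$ and $\int_0^\infty\|F\|_{-g}^2dt\le1$ almost surely. Under $\mathbb Q$, the same process $u$ is a forced solution with force $F+G_th$. We apply Lemma 3 *under $\mathbb Q$*. The new decomposition and (9) give
$$\mathbb E_{\mathbb Q}\|u_t\|^2\le K_0+2e^{-\gamma t}\|x\|^2+C\,\mathbb E_{\mathbb Q}\int_0^t|h|_Y^2\,d\tau ,$$
with $K_0\ge1$ and $C$ independent of $t$. By Lemma 4 there is $\eta_0>0$ such that all tame solutions satisfy
$$\mathbb Ee^{\eta\|u_t\|^2}\le\exp\big(\eta(K_0+2e^{-\gamma t}\|x\|^2)\big),\qquad 0<\eta\le\eta_0,\quad t\ge0. \tag{10}$$

## 3. Proof of Theorem 1

Take $u^m$ with $x=0$ and $\mathsf F=0$, and let $\mathcal W=H^s+V$. Lemma 3 and (9) give $\mathbb E\int_0^T\|u^m\|_{\mathcal W}^2dt\le CT$, also when $\gamma=0$. Let $\tau_m$ be uniformly distributed on $[0,m]$ and independent of $W$. Put $v^m_t=u^m_{\tau_m+t}$. Then
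$$\mathbb E\|v^m_t\|_{\mathcal W}^2\le C(1+t/m).$$
The laws of $v^m$ and $v^m_{t+\cdot}$ differ by at most $t/m$ in total variation.

*The drift.* Let $L^2_\varrho$ be the $L^2$ space with weight $\varrho=(1+|\cdot|)^{-3}$. The embedding $\mathcal W\subset L^2_\varrho$ is compact. This follows from Rellich's theorem, the decay of $\varrho$ and, when $\gamma=0$, from $V\subset L^6$ and $\varrho\in L^{3/2}$.

For $\phi$ supported in the ball of radius $R$ we have $|\nabla\mathsf P\phi|\le C_R\|\phi\|_{H^3}\varrho$. This uses Sobolev embedding near the ball and the decay of the kernel of $\nabla\mathsf P$ away from it. Hence $\mathcal A_m(v)=f-Av-B_m(v,v)$ maps $L^2_\varrho$ into $H^{-3}_{loc}$ with quadratic growth, uniformly in $m$. Also $S_m\to I$ strongly on $L^2_\varrho$. Consequently, $v^m\to v$ in $L^2(0,T;L^2_\varrho)$ implies $\mathcal A_m(v^m)\to\mathcal A_\infty(v)$ in $L^1(0,T;H^{-3}_{loc})$.

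*Tightness.* Write
$$v^m_t=v^m_0+\int_0^t\mathcal A_m(v^m)\,d\tau+M^m_t .$$
The martingales $M^m$ have uniformly bounded moments of all orders in $C^{1/4}([0,T];H^{-g})$. For each test function $\phi$, the process $\langle v^m,\phi\rangle$ is thus bounded in probability in $W^{1,1}(0,T)+C^{1/4}[0,T]$. It is therefore tight in $L^2(0,T)$.

By compactness of the embedding, for every $\delta>0$ there are finitely many test functions $\phi_i$ with
$$\|v\|_{L^2_\varrho}\le\delta\|v\|_{\mathcal W}+\sum_i|\langle v,\phi_i\rangle|.$$
It follows that $(v^m)$ is tight in $L^2_{loc}(\mathbb R_+;L^2_\varrho)$. Each of the three terms in the formula for $v^m_t$ is then tight in $C(\mathbb R_+;H^{-3}_{loc})$.

*The limit.* By Skorokhod's theorem we may assume that a subsequence converges almost surely, in both spaces, to a process $u$. Its law is shift invariant, and $\mathbb E\|u_t\|_{\mathcal W}^2\le C$ by Fatou's lemma. The martingales converge to $M_t=u_t-u_0-\int_0^t\mathcal A_\infty(u)\,d\tau$, which inherits the $C^{1/4}H^{-g}$ bounds.

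Since $G$ is bounded, the covariation of $\langle M^m,\phi\rangle$ and $\langle M^m,\psi\rangle$ equals
$$\int_0^t\big(G(v^m)^*\phi,\,G(v^m)^*\psi\big)_Y\,d\tau+O(1/m).$$
We claim that $G(v^m)^*\phi\to G(u)^*\phi$ in measure on $\Omega\times(0,T)$. Along a subsequence, $v^m_t\to u_t$ in $L^2_{loc}$ for almost every $(\omega,t)$. Replace $v^m_t$ by $u_t$ wherever $\|v^m_t\|_{\mathcal H}>R$. Hypothesis (C) applies to the modified sequence, and each modification occurs on a set of measure at most $C_T/R^2$. This proves the claim.

By uniform integrability, $M$ is a continuous square integrable $H^{-g}$-valued martingale in the filtration of $u$, with covariance $\int_0^tG(u)G(u)^*d\tau$. The representation theorem [13, Theorem 8.2] gives $M=\int G(u)\,dW$ on an extension of the probability space. So $u$ is a stationary martingale solution.

Let $\gamma>0$. By (9), the $w$-part of $v^m$ is bounded in probability in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$. The $z$-part is bounded in $L^\infty X$. By lower semicontinuity, $u\in L^\infty_{loc}H\cap L^2_{loc}L^p$, so $u$ is weakly continuous in $H$. The Gaussian moment follows from (10) and Fatou's lemma. ∎

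## 4. Proof of Theorem 2(a)

From now on $d=2$ and $\gamma>0$. Replace $g$ by $(1+g)/2$. This preserves all the hypotheses, up to constant factors. With the new $g$, put
$$p=\frac4{1+g},\qquad q=\frac4{1-g}.$$
Then (B) holds by Sobolev embedding, and $1/p+1/q=1/2$. We also have $H^{1/2}\subset X$ and $L^\infty H\cap L^2H^1\subset L^qL^p$.

Our uniqueness class is $L^\infty_{loc}H\cap L^q_{loc}L^p$. It contains the solutions of [1]. By the last paragraph of Section 3, it also contains the stationary solution of Theorem 1.

The embeddings $L^{p/2}\subset W^{-g,2}$ and $H^{(1-g)/2}\subset L^p$ give
$$\|B(a,b)\|_{-1-g}\le C\big\||a||b|\big\|_{L^{p/2}},\qquad \|r\|_{L^p}\le C\|r\|_{-g}^{\frac{1-g}2}\|r\|_{1-g}^{\frac{1+g}2}. \tag{11}$$
By Young's inequality, for every $\delta>0$,
$$|\langle B(a,r),r\rangle_{-g}|+|\langle B(r,a),r\rangle_{-g}|\le\delta\|r\|_{1-g}^2+C_\delta\|a\|_{L^p}^q\|r\|_{-g}^2. \tag{12}$$

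*Forced solutions for $m=\infty$.* These are the solutions of (7) in the uniqueness class. We show that $w=u-z$ again lies in $CH\cap L^2_{loc}H^1$.

Regard (8) pathwise as a linear equation for $w$, with given coefficients $u,z\in L^q_{loc}L^p$. We have
$$\|B(a,w)\|_{-1}+\|B(w,a)\|_{-1}\le C\|a\|_{L^p}\|w\|^{2/q}\|w\|_1^{2/p}.$$
Galerkin approximation therefore gives a solution in $L^2_{loc}H^1$ with time derivative in $L^2_{loc}H^{-1}$. By (11), its difference from $w$ solves a heat equation with force in $L^2_{loc}H^{-1-g}$. This difference vanishes by (12) and Gronwall's lemma. Hence $u\in C(\mathbb R_+;H)$, and (9) and (10) also hold for $m=\infty$.

*Existence and uniqueness.* For later use we add to (1) a progressively measurable drift $\mathsf F_t(u)$ that is uniformly bounded and uniformly Lipschitz from $H$ to $H^{-g}$.

By (9), the approximations $u^m$ are bounded in probability in $L^\infty H\cap L^qL^p\cap L^4X$ on $[0,T]$. By the equation they are also bounded in probability in $C^{1/4}H^{-3}$. Set
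$$e_m(t)=\|(I-S_m)u^m_t\|_{L^p}^2\|u^m_t\|_{L^p}^2+\|u^m_t-u^m_{t-1/m}\|^2 .$$
Then $\int_0^Te_m\,dt\to0$ in probability. For the first term use $\|(I-S_m)a\|_{L^p}\le Cm^{-s}\|a\|_X$. For the second, interpolate between $H^s$ and $H^{-3}$ on $[1/m,T]$, and use the $L^\infty H$ bound on $[0,1/m]$.

Let $r=u^m-u^{m'}$. Itô's formula, (11), (12), (L) and $\|r\|^2\le\delta\|r\|_{1-g}^2+C_\delta\|r\|_{-g}^2$ give
$$d\|r\|_{-g}^2+\|r\|_{1-g}^2dt\le C\big(1+\|u^m\|_{L^p}^q+\|u^{m'}\|_{L^p}^q\big)\|r\|_{-g}^2dt+C(e_m+e_{m'})\,dt+d\mathcal M, \tag{13}$$
where $\mathcal M$ is a local martingale. An integrating factor and Lenglart's inequality show that $(u^m)$ is Cauchy in probability in $C([0,T];H^{-g})\cap L^2(0,T;H)$. Its limit solves the equation and belongs to the uniqueness class.

The same computation without the errors $e_m$ gives pathwise uniqueness on every stochastic basis, also for random initial data. It also gives continuous dependence on $x\in H$, in probability, in $C([0,T];H^{-g})$. The solution is adapted to the filtration of $W$. Uniqueness in law and the Markov property follow as usual.

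By uniqueness, the time marginal of the stationary solution of Theorem 1 is invariant. If $\mu$ is any invariant measure, then (10) gives
$$\int l\wedge e^{\eta_0\|x\|^2}d\mu\le\int l\wedge\exp\big(\eta_0(K_0+2e^{-\gamma t}\|x\|^2)\big)\,d\mu .$$
Letting $t\to\infty$ and then $l\to\infty$ gives $\int e^{\eta_0\|x\|^2}d\mu\le e^{\eta_0K_0}$. ∎

## 5. The separation rate

Assume (T). For solenoidal $a\in L^p$ and $r\in H^{1-g}$ define
$$b_a(r)=\langle B(a,r)+B(r,a),r\rangle_{-g},$$
$$\Lambda_n(a)=\sup_{\|r\|_{-g}\le1}\Big(|b_a(r)|-\tfrac14\|r\|_{1-g}^2-\tfrac n2\|\Pi_nr\|_{-g}^2\Big)\ge0 .$$
By (11) we may assume that $\varepsilon$ was fixed so small that $\|z\|_X\le\varepsilon$ implies $|b_z(r)|\le\frac1{12}\|r\|_{1-g}^2$.

**Lemma 5.** *There is a constant $C$ with the following property. For every compact set $\mathcal K\subset L^p$ of solenoidal fields and all sufficiently large $n$,*
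$$\Lambda_n(z+a+a_0)\le C\|a\|_1^2\qquad\text{whenever }\|z\|_X\le\varepsilon,\ a\in H^1,\ a_0\in\mathcal K .$$
*For $a_0=0$ this holds for every $n$. Moreover, for all large $n$,*
$$\|\mathsf Kr\|^2\le\tfrac12\|r\|_{1-g}^2+n\|\Pi_nr\|_{-g}^2 .$$

*Proof.* We first show that $|b_a(r)|\le C\|a\|_1\|r\|_{1-g}\|r\|_{-g}$. By the Hölder and Sobolev inequalities,
$$|\langle r\cdot\nabla a,A^{-g}r\rangle|\le\|\nabla a\|\,\|r\|_{L^{2/g}}\|A^{-g}r\|_{L^{2/(1-g)}}\le C\|a\|_1\|r\|_{1-g}\|r\|_{-g}.$$
The other term equals $\frac12\langle[A^{-g},a\cdot\nabla]r,r\rangle$. Put $\psi(\xi)=(\gamma+|\xi|^2)^{-g}$. Up to a constant, the Fourier kernel of the commutator is $(\psi(\xi)-\psi(\xi'))\,\hat a(\xi-\xi')\cdot\xi'$. Since $a$ is solenoidal,
$$|\hat a(\xi-\xi')\cdot\xi'|\le|\hat a(\xi-\xi')|\min(|\xi|,|\xi'|).$$
The mean value theorem in the radial variable gives
$$|\psi(\xi)-\psi(\xi')|\min(|\xi|,|\xi'|)\le2|\xi-\xi'|\big(\psi(\xi)+\psi(\xi')\big).$$
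So this term is at most $C\int\tilde a\,\tilde r\,A^{-g}\tilde r$, where $\tilde a$ and $\tilde r$ have Fourier transforms $|\xi||\hat a|$ and $|\hat r|$. The same Hölder estimate applies. In particular,
$$|b_a(r)|\le\tfrac1{12}\|r\|_{1-g}^2+C\|a\|_1^2\|r\|_{-g}^2 .$$

Now let $Q(r)$ be either $\sup_{a_0\in\mathcal K}|b_{a_0}(r)|$ or $\|\mathsf Kr\|^2$. Then $Q$ is bounded on the unit ball of $H^{1-g}$ and tends to zero along weakly null sequences in that space. In the first case this follows from (11) and the compact embedding $H^{1-g}\subset L^p_{loc}$. In the second case, $\mathsf K$ is the norm limit on $H^{1-g}$ of the compact operators $\mathsf KS_m$.

We claim that $Q(r)\le\frac1{12}\|r\|_{1-g}^2+\frac n2\|\Pi_nr\|_{-g}^2$ for all large $n$. Otherwise there are $r_n$, along a subsequence, with $\|r_n\|_{1-g}=1$, $Q(r_n)>\frac1{12}$ and $\|\Pi_nr_n\|_{-g}^2\le C/n$. Since $\bigcup E_n$ is dense, $r_n$ converges weakly to zero. This is a contradiction. Adding the bounds for $b_z$, $b_a$ and $b_{a_0}$ completes the proof. ∎

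**Proposition 6.** *There are $\eta_1\in(0,\min(1,\eta_0)]$ and $C_1\ge1$ with the following property. For every $T\ge1$ there is $n(T)$ such that, for $n\ge n(T)$ and $0<\eta\le\eta_1$, every tame solution with $m=\infty$ satisfies*
$$\mathbb E\exp\Big(\eta\int_0^T\Lambda_n(u_t)\,dt\Big)\le e^{C_1\eta(1+\|x\|^2)}, \tag{14}$$
$$\mathbb E\,(1+\|u_1\|_{s/2})^{\eta}\le e^{C_1\eta(1+\|x\|^2)}. \tag{15}$$

*Proof.* In this proof, constants $C$ do not depend on $T$. Put
$$J_T=1+\|x\|^2+\int_0^T\|k+F\|_{-g}^2\,dt .$$
By (9), $\sup_{t\le T}\|w\|^2+\int_0^T\|w\|_1^2dt\le CJ_T$.

*Step 1: a crude bound.* Lemma 5 gives $\int_0^T\Lambda_n(u)\,dt\le CJ_T$. The left side depends only on $u$. We may therefore decompose $u$ under each measure $\mathbb Q$ and apply Lemma 4. For some $\eta_2>0$ and all $n$, this gives
$$\mathbb E\exp\Big(\eta\int_0^T\Lambda_n(u)\,dt\Big)\le e^{C\eta(T+\|x\|^2)},\qquad 0<\eta\le\eta_2. \tag{16}$$
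This proves (14) when $\|x\|^2\ge T$.

*Step 2: small scales.* For $|\ell|\le1$ write $a^\ell=a(\cdot+\ell)$ and $\delta_\ell a=a^\ell-a$. Apply $\delta_\ell$ to (8). The nonlinear terms become
$$B(u^\ell,\delta_\ell w)+B(\delta_\ell w,w)+B(\delta_\ell w,z^\ell)+B(\delta_\ell z,w)+B(w,\delta_\ell z).$$
Test with $\delta_\ell w$. The first term vanishes. The second contributes at most $C\|w\|_1\|\delta_\ell w\|\|\delta_\ell w\|_1$, by Ladyzhenskaya's inequality. The third is controlled by (2). The last two contribute at most $C|\ell|^s\|w\|_1\|\delta_\ell w\|_1$, because $\|\delta_\ell z\|_{L^p}\le C|\ell|^s$. Finally, $\|\delta_\ell(k+F)\|_{-1}\le C|\ell|^s\|k+F\|_{-g}$. Hence
$$\frac d{dt}\|\delta_\ell w\|^2+\|\delta_\ell w\|_1^2\le C\|w\|_1^2\|\delta_\ell w\|^2+C|\ell|^{2s}\big(\|w\|_1^2+\|k+F\|_{-g}^2\big).$$
Let $0<t_0\le1$. Start Gronwall's lemma at a time in $(0,t_0)$ at which $\|w\|_1^2\le CJ_T/t_0$. We obtain
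$$\|\delta_\ell w_T\|^2+\int_{t_0}^T\|\delta_\ell w\|_1^2\,dt\le t_0^{-1}|\ell|^{2s}e^{CJ_T}. \tag{17}$$
Take $t_0=T=1$ and integrate against $|\ell|^{-2-s}d\ell$. This gives $\log(1+\|u_1\|_{s/2})\le CJ_1$. Lemma 4 now yields (15), as in Step 1.

*Step 3: large distances.* Let $\rho\ge1$. Take a smooth $\chi$ with $0\le\chi\le1$ that vanishes outside $O_\rho$, equals $1$ on $O_{2\rho}$, and satisfies $|\nabla\chi|\le2/\rho$. Write (8) as
$$\partial_tw+Aw+u\cdot\nabla w+w\cdot\nabla z+\nabla\pi=k+F.$$
By (2), Ladyzhenskaya's inequality and the $L^2$ boundedness of the Riesz transforms,
$$\big\||u||w|\big\|+\big\||z||w|\big\|+\|\pi\|\le C(1+\|w\|)\|w\|_1 .$$
Test the equation with $\chi^2w$. The linear term gives $\|\chi w\|_V^2-\||\nabla\chi|w\|^2$. After integration by parts, the only nonlinear term without a factor $\nabla\chi$ is $\int z\cdot(\chi w\cdot\nabla)(\chi w)$. By (2) its modulus is at most $\frac14\|\chi w\|_V^2$. Every term containing $\nabla\chi$, including the pressure term, is at most $C\rho^{-1}(1+\|w\|)\|w\|_1\|w\|$. Since $\int\|F\|_{-g}^2dt\le1$, we get
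$$\int_0^T\|\chi w\|_V^2\,dt\le\|x\|^2+C+C\int_0^T\|\chi k\|^2dt+C\rho^{-1}J_T^{3/2}. \tag{18}$$

*Step 4: conclusion.* Let $\|x\|^2\le T$ and $\delta>0$. By Lemma 3 and Markov's inequality, we can choose $R$, $t_0$ and $\rho\ge R^{3/2}$, independently of the solution, so that with probability at least $1-\delta$
$$J_T\le R,\qquad\int_0^{t_0}\|k\|^2dt\le1,\qquad\int_0^T\|\chi k\|^2dt\le1 .$$
We work on this event. By (9) and Lemma 5, $\int_0^{t_0}\Lambda_n(u)\,dt\le C(1+\|x\|^2)$.

Choose $l$ with $t_0^{-1}l^{-2s}e^{CR}\le1$, where $C$ is the constant in (17). Split $w=a+a_0$, with
$$a=(I-S_l)w+S_l\mathsf P(\chi w),\qquad a_0=\mathsf PS_l\big((1-\chi)w\big).$$
By (17) and (18), $\int_{t_0}^T\|a\|_1^2dt\le C(1+\|x\|^2)$. The map $w\mapsto a_0$ is compact from $L^2$ to $L^p$, and $\|w_t\|^2\le CR$. So $a_0(t)$ stays in a deterministic compact subset of $L^p$. By Lemma 5, for all large $n$,
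$$\mathbb P\Big(\int_0^T\Lambda_n(u)\,dt>C(1+\|x\|^2)\Big)\le\delta,$$
where $C$ depends on neither $T$ nor $\delta$.

Fix $\eta_1\le\eta_2/2$. The Cauchy–Schwarz inequality and (16) give
$$\mathbb E\exp\Big(\eta_1\int_0^T\Lambda_n(u)\,dt\Big)\le e^{C\eta_1(1+\|x\|^2)}+\sqrt\delta\,e^{CT}.$$
Choose $\delta$ so that the last term is at most $1$. This proves (14) for $\eta=\eta_1$. Jensen's inequality gives it for smaller $\eta$. ∎

## 6. Proof of Theorem 2(b)

Put $\beta=\eta_1/8$, $\theta=\beta/C_1$, and
$$U(x,y)=\|x\|^2+\|y\|^2,\qquad D(x,y)=\|x-y\|_{-g}^\theta\,e^{\beta U(x,y)} .$$

### Step 1: a controlled pair

Let $T\ge1$ satisfy $8e^{-\gamma T}\le1$. Take $n\ge n(T)$ so large that the bound on $\mathsf K$ in Lemma 5 holds.

Let $u$ solve (1) from $x$. Let $v$ solve (1) from $y$, with the same $W$ and an additional drift $F_t$. For $t\le T$, $F_t$ is the radial retraction of $n\Pi_n(u_t-v_t)$ onto the ball of radius $T^{-1/2}$ in $H^{-g}$. For $t>T$ it is zero. The process $v$ exists by Section 4, and both $u$ and $v$ are tame. Set
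$$r=u-v,\qquad\sigma=\inf\{t:\|r_t\|_{-g}\ge(n\sqrt T)^{-1}\},\qquad I_t=\int_0^t[\Lambda_n(u)+\Lambda_n(v)]\,d\tau .$$

Before $\sigma\wedge T$ we have $F=n\Pi_nr$. Also $2\langle B(u,u)-B(v,v),r\rangle_{-g}=b_u(r)+b_v(r)$. Up to that time, the drift of $\|r\|_{-g}^2$ is therefore at most
$$-2\|r\|_{1-g}^2-2n\|\Pi_nr\|_{-g}^2+|b_u(r)|+|b_v(r)|+\|\mathsf Kr\|^2\le\big(\Lambda_n(u)+\Lambda_n(v)-\gamma\big)\|r\|_{-g}^2 .$$
Thus $\Sigma_t=e^{\gamma t-I_t}\|r_t\|_{-g}^2$, stopped at $\sigma\wedge T$, is a nonnegative supermartingale. Its maximal inequality gives $\mathbb E\sup_t\Sigma_t^\theta\le2\|x-y\|_{-g}^{2\theta}$.

Hölder's inequality with four factors, (10) and (14) give
$$\mathbb E\,e^{\theta I_T+2\beta U(u_T,v_T)}\le Ce^{2\beta U(x,y)},$$
with $C$ *independent of $T$*. By the Cauchy–Schwarz inequality,
$$\mathbb E\big[D(u_T,v_T);\,\sigma>T\big]\le Ce^{-\gamma\theta T/2}D(x,y)\le\tfrac14D(x,y), \tag{19}$$
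provided $T$ is large. We now fix such a $T$, and then $n$.

Let $r^*=\sup_{t\le\sigma\wedge T}\|r_t\|_{-g}$. The same estimates and Markov's inequality give
$$\mathbb E(r^*)^\theta\le CD(x,y),\qquad\mathbb P(\sigma\le T)\le C_2D(x,y). \tag{20}$$
Note also that $\sup_t\|F_t\|_{-g}\le nr^*$. We have not yet used $\Gamma$, so $T$, $n$ and $C_2$ do not depend on it.

### Step 2: couplings of nearby points

Assume (N$_n$). The process $h=\Gamma(v)F$ is bounded, uniformly in $x$ and $y$. Put $\mathcal N=\int h\,dW$ and $\mathcal E=\exp(-\mathcal N_T-\frac12\langle\mathcal N\rangle_T)$. Under $\mathbb Q=\mathcal E\,\mathbb P$, the variable $v_T$ has law $P_T(y,\cdot)$. The Burkholder–Davis–Gundy inequality with exponent $\theta$ and (20) give
$$\|\mathbb P-\mathbb Q\|_{TV}=\mathbb E(1-\mathcal E)_+\le\mathbb E|\mathcal N_T|^\theta+\mathbb E\langle\mathcal N\rangle_T^{\theta/2}\le C_3D(x,y).$$

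Let $\delta=\min\{1,(4C_2+4C_3)^{-1}\}$ and $\mathsf d=1\wedge(D/\delta)$. Glue the law of $(u_T,v_T)$ to a maximal coupling of the law of $v_T$ with $P_T(y,\cdot)$. By (19) and (20), the resulting pair $(x',y')$ satisfies $\mathbb E\,\mathsf d(x',y')\le D(x,y)/(2\delta)$. This proves:

**(I)** If $\mathsf d(x,y)<1$, there is a coupling $(x',y')$ of $P_T(x,\cdot)$ and $P_T(y,\cdot)$ with $\mathbb E\,\mathsf d(x',y')\le\frac12\mathsf d(x,y)$.

Next suppose $D(x,y)\le\delta_0:=1/(4C_2)$. By (19) and (20), $D(u_T,v_T)\le\frac12D(x,y)$ with probability at least $\frac14$. Since $h$ is bounded, there is $c\in(0,1)$, independent of $x$ and $y$, with $\mathbb P(\mathcal E<c)\le\frac18$. The measure $c\,\mathbb P\big((u_T,v_T)\in\cdot\,,\ \mathcal E\ge c\big)$ has marginals dominated by $P_T(x,\cdot)$ and $P_T(y,\cdot)$. It can therefore be completed to a coupling. This proves:

**(II)** If $D(x,y)\le\delta_0$, there is a coupling at time $T$ for which $D(x',y')\le\frac12D(x,y)$ with probability at least $c/8$. The number $\delta_0$ does not depend on $\Gamma$.

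### Step 3: reaching a small ball

**(III)** For all $R,\delta_1>0$ there are $t_1\in T\mathbb N$ and $N\ge n$, independent of $\Gamma$, such that (N$_N$) implies
$$\inf_{\|x\|\le R}P_{t_1}\big(x,\{\|\cdot\|\le\delta_1\}\big)>0 .$$

To prove this, choose $t_1$ with $e^{-\gamma t_1/2}R\le\delta_1/2$, and let
$$Z_t=\int_0^te^{-(t-\tau)A}\big(f\,d\tau+G(u)\,dW\big).$$
Suppose that $\sup_{t\le t_1}\|Z_t\|_X\le\varepsilon'$, where $\varepsilon'$ is small depending on $\delta_1$. Solve (6) on $[0,t_1]$ with $\bar\zeta=Z$. This gives a pathwise decomposition with $k=0$, and (9) yields $\|u_{t_1}\|\le\delta_1/2+C\varepsilon'\le\delta_1$. It remains to bound the probability of this event from below.

Choose $f_N\in E_N$ with $f_N\to f$ in $H^{-1}$, and put $M_t=tf_N+\int_0^tG(u)\,dW$. Then
$$\int_0^te^{-(t-\tau)A}dM_\tau=e^{-tA}M_t+\int_0^tAe^{-(t-\tau)A}(M_t-M_\tau)\,d\tau .$$
We have $H^{s+(1-g)/2}\subset X$, and we can choose $\alpha$ with $g+s+\frac{1-g}2<2\alpha<1$. Let $[\,\cdot\,]_\alpha$ be the $\alpha$-Hölder seminorm on $[0,t_1]$ in $H^{-g}$. The heat semigroup estimates give
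$$\sup_{t\le t_1}\|Z_t\|_X\le C\|f-f_N\|_{-1}+C_{t_1}[M]_\alpha .$$

Let $\sigma'$ be the first time at which $\|\Pi_NM\|_{-g}=1$. For $\lambda\ge1$ put $h=\lambda1_{t\le\sigma'\wedge t_1}\Gamma(u)\Pi_NM$. Let $\mathbb Q$ be the Girsanov measure under which $\tilde W=W+\int h\,dt$ is a Wiener process. Since $G(u)h\in E_N$,
$$(I-\Pi_N)M=\int(I-\Pi_N)G(u)\,d\tilde W .$$
Kolmogorov's criterion gives $\mathbb E_{\mathbb Q}[(I-\Pi_N)M]_\alpha\le C_{t_1}\omega_N$, uniformly in $\lambda$ and $\Gamma$.

Until $\sigma'\wedge t_1$, the process $\Pi_NM$ coincides with
$$\bar M_t=\int_0^te^{-\lambda(t-\tau)}\big(f_N\,d\tau+\Pi_NG(u)\,d\tilde W\big).$$
For every $l<\infty$,
$$\|\bar M_t-\bar M_{t'}\|_{L^l(\mathbb Q;H^{-g})}\le C_{l,N}\min(|t-t'|,\lambda^{-1})^{1/2}.$$
Hence $\mathbb E_{\mathbb Q}[\bar M]_\alpha\to0$ as $\lambda\to\infty$, uniformly in $x$. If $[\bar M]_\alpha<t_1^{-\alpha}$, then $\sigma'>t_1$.

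Choose first $N$ and then $\lambda$ large. The event $\{\sup_{t\le t_1}\|Z_t\|_X\le\varepsilon'\}$ then has $\mathbb Q$-probability at least $\frac12$. By the Cauchy–Schwarz inequality, its $\mathbb P$-probability is at least $\frac14\exp(-t_1\lambda^2\sup_u\|\Gamma(u)\|^2)$. This proves (III).

### Step 4: the Harris argument

Take $R^2=8K_0$. Take $\delta_1$ so small that $\|x\|,\|y\|\le\delta_1$ implies $D(x,y)\le\delta_0$. Statement (III) now defines the integer $N$ of the theorem. Assume (N$_N$). Choose $j$ with $2^{-j}\delta_0\le\delta/2$, and put $t_*=t_1+jT$.

The requirements on the couplings in (I) and (II) are Borel conditions. By the Jankov–von Neumann theorem, the couplings can be chosen universally measurably in $(x,y)$, so they can be concatenated. We obtain $c_1\in(0,\frac12]$ and couplings $(x',y')$ at time $t_*$ with
$$\mathbb E\,\mathsf d(x',y')\le(1-c_1)\,\mathsf d(x,y)\qquad\text{if }\mathsf d(x,y)<1\text{ or }U(x,y)\le8K_0. \tag{21}$$
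Indeed, if $\mathsf d(x,y)<1$, iterate (I), using any coupling whenever $\mathsf d=1$. Otherwise run the two processes independently up to time $t_1$, and then use (II) $j$ times. With probability bounded below, this leads to $\mathsf d\le\frac12$.

By (10) and Jensen's inequality, every coupling at time $t_*$ satisfies $\mathbb EU(x',y')\le\frac14U(x,y)+2K_0$. Put
$$b=\frac{c_1}{2K_0},\qquad\tilde{\mathsf d}=\sqrt{\mathsf d\,(1+bU)} .$$
In the cases covered by (21), the Cauchy–Schwarz inequality gives
$$\big(\mathbb E\,\tilde{\mathsf d}(x',y')\big)^2\le(1-c_1)(1+c_1)\,\tilde{\mathsf d}(x,y)^2 .$$
In the remaining case $\mathsf d=1$ and $bU>4c_1$, so
$$\big(\mathbb E\,\tilde{\mathsf d}(x',y')\big)^2\le1+\tfrac12bU(x,y)\le\frac{1+2c_1}{1+4c_1}\,\tilde{\mathsf d}(x,y)^2 .$$
Thus $\tilde{\mathsf d}$ contracts by a fixed factor in time $t_*$.

Let $\mu$ be any invariant measure. Iterate the contraction starting from $P_{t'}(x,\cdot)\otimes\mu$, with $0\le t'<t_*$. For every $t\ge0$ we obtain a coupling $(x',y')$ of $P_t(x,\cdot)$ and $\mu$ with
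$$\mathbb E\big(1\wedge\|x'-y'\|_{-g}\big)\le C(1+\|x\|)e^{-ct}. \tag{22}$$

### Step 5: convergence in $H$

We may assume $t\ge1$ and $\|x\|^2\le e^{\gamma t}$. Otherwise the assertion is trivial for any rate at most $\gamma/2$.

By (10), (15) and the Markov property, $\mathbb E\|x'\|_{s/2}^\eta\le C$ for some fixed $\eta\in(0,1)$. By (15), invariance and part (a), the same bound holds for $y'$. For $\lambda\ge1$,
$$\|a\|\le C\big(\lambda^g\|a\|_{-g}+\lambda^{-s/2}\|a\|_{s/2}\big).$$
Together with (22), this gives
$$\mathbb E\big(1\wedge\|x'-y'\|\big)\le C\lambda^g(1+\|x\|)e^{-ct}+C\lambda^{-s\eta/2}.$$
Taking $\lambda=e^{ct/2}$ proves the stated estimate, with a smaller $c$. It holds for every invariant measure $\mu$, so $\mu$ is unique. ∎
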